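\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Generalised Monge-Amp\`ere Equations Preserve Ellipticity\\ on Rank Two Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when the vector bundle Monge-Amp\`ere, $\sigma_k$, $J$ and dHYM equations preserve ellipticity at a point along continuity paths from the trivial solution. Chen and Ghosh found counterexamples when the rank and the dimension are both at least three. We prove that in rank two ellipticity is preserved in every dimension, and so is the stronger subsolution condition. For the Monge-Amp\`ere equation, the part of the K\"ahler condition is played by Griffiths positivity. For the dHYM equation the result holds for supercritical and critical phases, and it fails for all other phases. The main tool is the infinitesimal Brunn-Minkowski inequality on the unit ball of $\R^3$.
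\end{abstract}

\section{Introduction}

Yau's solution of the Calabi conjecture \cite{Yau} uses an elementary fact: a semipositive $(1,1)$-form with positive top power is positive. Because of it, the K\"ahler condition cannot be lost along a continuity path, and the Monge-Amp\`ere equation stays elliptic. The question does not arise in the Donaldson-Uhlenbeck-Yau theorem \cite{Don,UY}, since the Hermitian-Einstein equation is linear in the curvature.

It does arise for the fully nonlinear equations on vector bundles introduced in \cite{Pin,CY,ZZ,Tak,DMS}. Here one wants a pointwise condition $K$ on the curvature which persists along paths of solutions and implies ellipticity. For openness one wants $K$ to imply more, namely the subsolution condition of \cite{DMS}, which for the Monge-Amp\`ere equation is the MA-positivity of \cite{Pin}.

Pingali \cite{Pin} showed that ellipticity is preserved on surfaces. Ballal and Pingali \cite{BP} conjectured that MA-semipositive solutions are MA-positive. They proved this in rank two on surfaces, and they disproved the pointwise statement in rank at least three. For certain rank two vortex bundles on threefolds they proved a restricted version. Chen and Ghosh \cite{CG} then showed that no condition $K$ exists when the rank and the dimension are both at least three. Their result covers the Monge-Amp\`ere, $\sigma_k$ ($k\ge3$) and $J$-equations, and the dHYM equation near the small-volume limit. They also showed that the $\sigma_2$ equation does preserve ellipticity. See \cite{CZ} for a recent account of the role of this problem in the existence theory. To our knowledge, rank two in dimension at least three has remained open. We settle that case, and we treat the dHYM equation at every phase.

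Let $(E,H)$ be a Hermitian holomorphic bundle of rank $r$ over a K\"ahler manifold $(X,\omega)$ of dimension $n$, and put $\Omega=\ii F_H$. The equations are
\begin{align*}
\text{vbMA \cite{Pin}:}\quad&\Omega^n=\eta\,\Id,\\
\text{$\sigma_k$ \cite{ZZ}:}\quad&\Omega^k\wedge\omega^{n-k}=\eta\,\Id,\\
\text{$J$ \cite{Tak}:}\quad&c\,\Omega^n-\omega\wedge\Omega^{n-1}=0,\\
\text{dHYM \cite{CY}:}\quad&\mathrm{Im}\big(e^{\ii\Theta}(\Omega-\ii\,\omega\,\Id)^n\big)=0,
\end{align*}
where $\eta$ is a volume form and $c>0$. In the notation of \cite{CG}, $\Theta=n\pi/2-\hat\theta$, and the small-volume limit is $\Theta\to0^+$.

As in \cite{CG}, we work at one point of $X$. The \emph{trivial solution} is $x_0\,\omega\,\Id$. For the first three equations $x_0$ is the unique positive number for which this is a solution. For the dHYM equation we fix a lift $\Theta\in(0,n\pi)$ of the phase and take $x_0=\cot(\Theta/n)$. The symmetry $(\Omega,\Theta)\mapsto(-\Omega,n\pi-\Theta)$ lets us assume $\Theta\le n\pi/2$. The phase is then called supercritical, critical or subcritical according as $\Theta<\pi$, $\Theta=\pi$ or $\Theta>\pi$. An equation \emph{preserves ellipticity} if it is elliptic at every solution that is joined to the trivial one by a continuous path of solutions.

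\begin{thm}\label{thmvbma}
The vbMA equation preserves ellipticity if and only if $r\le2$ or $n\le2$. If $r=2$, then in every dimension a Griffiths semipositive solution is Griffiths positive and MA-positive.
\end{thm}

\begin{remark}
Griffiths semipositivity is closed and Griffiths positivity is open. Hence a rank two solution on a connected manifold which is Griffiths positive at one point is Griffiths positive and MA-positive everywhere, and it stays so in any $C^2$-continuous family of solutions. The same applies to $\Omega_t+t\omega\,\Id$ along the path $(\Omega_t+t\omega\,\Id)^n=c_t\omega^n\Id$, $c_t>0$, of \cite{BP}. This is the positivity preservation that their conjecture was meant to supply for openness. The pointwise conjecture itself is false even in rank two, as we show in section \ref{secsemi}.
\end{remark}

\begin{thm}\label{thmsigmaj}
The $\sigma_k$ equation preserves ellipticity if and only if $r\le2$ or $k\le2$. The $J$-equation preserves ellipticity if and only if $r\le2$ or $n\le2$.
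\end{thm}

\begin{thm}\label{thmdhym}
Let $n\ge3$, $r\ge2$ and $0<\Theta\le n\pi/2$. The dHYM equation preserves ellipticity if and only if either $r=2$ and $\Theta\le\pi$, or $(n,\Theta)=(3,\pi)$.
\end{thm}

These results come from two theorems about a general equation. Let $f(x)=\sum_{k=0}^d f_kx^k$ be a real polynomial with only real zeros, with $2\le d\le n$ and $f_d>0$. Put
\[
P(\Omega)=\sum_k f_k\,\frac{\Omega^k\wedge\omega^{n-k}}{\omega^n},
\]
which is a Hermitian endomorphism. Write $h(A)=P(A)$ when $A$ is a real $(1,1)$-form, and let
\[
\Gamma=\{A:\ h(A+t\omega)\ne0\text{ for all }t\ge0\}.
\]
For $f=x^n$ this is the cone of positive forms. We call $f$ \emph{regular} if $Dh(A)[\ii\chi\wedge\bar\chi]>0$ for all $A\in\partial\Gamma$ and all $(1,0)$-forms $\chi\neq0$. This says that the line bundle equation $h=0$ is elliptic on $\partial\Gamma$. The condition we use is the following.

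\medskip\noindent\textbf{Condition $K$:} the form $v^*\Omega v$ lies in $\overline\Gamma$ for every unit vector $v$ in the fibre of $E$.

\begin{thm}\label{thmmain}
Let $r=2$ and let $\Omega_t$, $t\in[0,1]$, be a continuous path. Assume either that $P(\Omega_t)>0$ for all $t$, or that $f$ is regular and $P(\Omega_t)\ge0$ for all $t$. If $\Omega_0$ satisfies condition $K$, then every $\Omega_t$ satisfies condition $K$ and is a subsolution. In particular $P$ is elliptic at every $\Omega_t$.
\end{thm}

Here $P(\Omega_t)$ may vary with $t$ and need not be a multiple of the identity.

\begin{thm}\label{thmclass}
Let $\tau>0$, or let $\tau=0$ and $f$ be regular. Consider the equation $P(\Omega)=\tau\,\Id$, with the trivial solution given by the largest root $x_0$ of $f(x)=\tau$. It preserves ellipticity if and only if $r\le2$ or $d=2$.
\end{thm}

The idea is as follows. In rank two the forms $v^*\Omega v$ are the values of an affine map $\Omega(u)$ on the unit sphere of $\R^3$, and $P(\Omega)$ is a spherical average of the $1$-jet of $p(u)=h(\Omega(u))$. If $\Omega(u)$ touches $\partial\Gamma$ at the north pole, then $p/(1-u_3)$ is log-concave. The Brunn-Minkowski inequality for this weight produces a vector $v\ne0$ with $v^*P(\Omega)v\le0$. The same argument in one more dimension gives the subsolution condition. All our results are pointwise, and we prove no a priori estimates. We use the reality of the zeros of $f$ throughout, and we do not know whether theorem \ref{thmmain} extends to all the inverse $\sigma_k$ equations of \cite{Lin}.

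Section \ref{secprelim} collects preliminaries. Section \ref{secball} contains the key inequality, and section \ref{secranktwo} proves theorem \ref{thmmain}. Sections \ref{secdegtwo} and \ref{secrankthree} prove theorems \ref{thmclass}, \ref{thmvbma} and \ref{thmsigmaj}. Section \ref{secdhym} proves theorem \ref{thmdhym}, and section \ref{secsemi} concerns the conjecture of Ballal and Pingali.

\section{Preliminaries}\label{secprelim}

Choose coordinates with $\omega=\ii\sum dz^j\wedge d\bar z^j$ at the point. We identify real $(1,1)$-forms with Hermitian matrices and $(1,0)$-forms with column vectors. Thus $\omega$ is $I$, the form $\ii\chi\wedge\bar\chi$ is $\chi\chi^*$, and
\[
h(A)=\sum_k f_k\binom nk^{-1}\sigma_k(A).
\]
Being a linear combination of minors, $h$ is affine along every direction of rank one.

Up to sign, the symbol of $P$ at $\Omega$ in the direction $\chi$ is the linear map $S_\chi$ defined by
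\begin{equation}\label{symbol}
P(\Omega+\ii\chi\wedge\bar\chi\,\Psi)=P(\Omega)+S_\chi(\Psi).
\end{equation}
There are no higher order terms because $\chi\wedge\chi=0$.

\begin{defn}
$P$ is \emph{elliptic} at $\Omega$ if $S_\chi$ is invertible for all $\chi\ne0$. We call $\Omega$ a \emph{subsolution} (or \emph{MA-positive}, if $f=x^n$) if
\[
\mathcal B(\xi)=\sum_kf_k\sum_{j=0}^{k-1}\frac{\Tr\big(\ii\,\xi\wedge\Omega^j\wedge\xi^*\wedge\Omega^{k-1-j}\big)\wedge\omega^{n-k}}{\omega^n}>0
\]
for every endomorphism valued $(1,0)$-form $\xi\neq0$.
\end{defn}

Since $\mathcal B(\chi\Psi^*)=\Tr(\Psi^*S_\chi(\Psi))$, the operator $P$ is elliptic at every subsolution. Positivity of $\mathcal B$ on these decomposable forms alone is condition $E$ of \cite{CG}.

We call a rank two $\Omega$ \emph{split} if $\Omega=\diag(A_1,A_2)$ in some unitary frame. Let $E_{lm}$ denote the matrix units. The identity $\sum_jA_l^jA_m^{k-1-j}=k\int_0^1(tA_l+(1-t)A_m)^{k-1}dt$ gives, for split $\Omega$,
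\begin{equation}\label{split}
\begin{gathered}
S_\chi(E_{lm})=D_{lm}[\chi\chi^*]\,E_{lm},\qquad \mathcal B(\xi)=\sum_{l,m}D_{lm}[\xi_{lm}\xi_{lm}^*],\\
\text{where}\quad D_{lm}=\int_0^1Dh\big(tA_l+(1-t)A_m\big)\,dt.
\end{gathered}
\end{equation}

We need some standard facts about hyperbolic polynomials. A homogeneous real polynomial $G$ is \emph{hyperbolic} with respect to $e$ if $G(e)\ne0$ and $t\mapsto G(x+te)$ has only real zeros for every real $x$. G\aa rding's theorem \cite{Gar} says that $\{x:G(x+te)\ne0\text{ for all }t\ge0\}$ is then an open convex cone, that $G$ vanishes on its boundary, and that $G$ is hyperbolic with respect to each of its points.

Call a nonconstant real polynomial $F$ on the Hermitian $m\times m$ matrices \emph{stable} if its complex extension has no zero $Z$ with $\mathrm{Im}\,Z=(Z-Z^*)/(2\ii)>0$. Put $\Gamma_F=\{A:F(A+tI)\ne0\text{ for all }t\ge0\}$.

\begin{lem}\label{stable}
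If $F$ is stable, then $\Gamma_F$ is a convex connected component of $\{F\ne0\}$, and it is closed under adding positive semidefinite matrices. On every line meeting $\Gamma_F$, the polynomial $F$ has only real zeros.
\end{lem}

\begin{proof}
Let $G(A,s)=s^{\deg F}F(A/s)$. By Hurwitz's theorem the top degree part $G(\cdot,0)$ is also stable. Hence $G(A,0)\neq0$ for $A>0$, and $G(A+tI,s)\ne0$ for Hermitian $A$, real $s$ and nonreal $t$. So $G$ is hyperbolic with respect to $(I,0)$. Its cone contains $(A,0)$ for all $A>0$, and $\Gamma_F$ is the slice $s=1$ of this cone. The last assertion is the hyperbolicity of $G$ with respect to $(A,1)$ for $A\in\Gamma_F$.
\end{proof}

\begin{lem}\label{gamma}
The polynomial $h$ is stable, and it is positive on $\Gamma=\Gamma_h$. Moreover:
\begin{enumerate}
\item[(a)] $\overline\Gamma$ contains no line;
\item[(b)] $Dh(A)[\chi\chi^*]>0$ for $A\in\Gamma$ and $\chi\ne0$;
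\item[(c)] if $f$ is regular, then $\partial\Gamma$ contains no segment.
\end{enumerate}
\end{lem}

\begin{proof}
If $\mathrm{Im}\,Z>0$, the eigenvalues of $Z$ lie in the upper half-plane. The Grace-Walsh-Szeg\H{o} theorem \cite[Section 3.4]{RS} says that a symmetric multi-affine function of $n$ points of a half-plane takes the same value at $(\zeta,\dots,\zeta)$ for some $\zeta$ in that half-plane. So $h(Z)=f(\zeta)\ne0$. Also $h(tI)=f(t)>0$ for large $t$.

(a) Suppose $\overline\Gamma$ contains a line with direction $B$. By convexity $A+\R B\subset\Gamma$ for every $A\in\Gamma$. Then $t\mapsto h(A+tB)$ has no zeros, real or not, so it is constant. This identity extends to all $A$, and its top degree part gives $\sigma_d(I+tB)=\sigma_d(I)$. As $d\ge2$, we get $\sigma_1(B)=\sigma_2(B)=0$, so $B=0$.

(b) The affine function $t\mapsto h(A+t\chi\chi^*)$ is positive for $t\ge0$, and by (a) it is not constant.

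(c) We have $Dh\ne0$ on $\partial\Gamma$, so $\partial\Gamma$ is open and closed in $\{h=0\}$. If $\partial\Gamma$ contains a segment, then $h$ vanishes on the line through it. This line then lies in $\partial\Gamma$, contrary to (a).
\end{proof}

The next lemma lets us add one dimension.

\begin{lem}\label{border}
The function $\Phi(A,\chi)=Dh(A)[\chi\chi^*]/h(A)$ is convex on $\Gamma\times\C^n$. The polynomial
\[
\tilde h\begin{pmatrix}A&\chi\\ \chi^*&y\end{pmatrix}=y\,h(A)-Dh(A)[\chi\chi^*]
\]
is stable and positive on $\Gamma_{\tilde h}$, and $\Gamma_{\tilde h}$ contains the set $U=\{A\in\Gamma,\ y>\Phi(A,\chi)\}$.
\end{lem}

\begin{proof}
Let $Z=\left(\begin{smallmatrix}A&b\\ c^T&y\end{smallmatrix}\right)$ be a complex matrix with $\mathrm{Im}\,Z>0$. Then $y\ne0$, and $\tilde h(Z)=y\,h(A-bc^T/y)$ because $h$ is affine along $bc^T$. For $v\in\C^n$ and $w=(v,-c^Tv/y)$ we have $v^*(A-bc^T/y)v=w^*Zw$. So $A-bc^T/y$ has positive imaginary part, and $\tilde h(Z)\ne0$.

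The set $U$ is connected, $\tilde h>0$ on it, and it contains $tI$ for all large $t$. Hence $U\subset\Gamma_{\tilde h}$. Since $\Gamma$ and $\Gamma_{\tilde h}$ are convex, we have $A\in\Gamma$ and $\tilde h>0$ along any segment with endpoints in $U$. So $U$ is convex, and therefore so is $\Phi$.
\end{proof}

Finally we place the four equations in this setting. Equations of degree one in $\Omega$ are always elliptic, and we leave them aside.

\medskip\noindent\textbf{The vbMA and $\sigma_k$ equations.} Here $f=x^n$ or $f=x^k$, and $\tau=\eta/\omega^n>0$.

\medskip\noindent\textbf{The $J$-equation.} Here $f=cx^n-x^{n-1}$ and $\tau=0$. We have $h(A)=\det A\,(c-\frac1n\Tr A^{-1})$ and $\Gamma=\{A>0,\ \Tr A^{-1}<nc\}$. On $\partial\Gamma$ we have $A>0$ and $Dh(A)[\chi\chi^*]=\frac1n\det A\cdot\chi^*A^{-2}\chi$. So $f$ is regular.

\medskip\noindent\textbf{The dHYM equation.} Here $f=\mathrm{Im}\big(e^{\ii\Theta}(x-\ii)^n\big)$ for real $x$, and $\tau=0$. A complex zero of $f$ satisfies $|x-\ii|=|x+\ii|$, so it is real. If $A$ has eigenvalues $\lambda_j$ and $\vartheta(A)=\sum\arccot\lambda_j$, with $\arccot$ valued in $(0,\pi)$, then
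\[
h(A)=\mathrm{Im}\big(e^{\ii\Theta}\det(A-\ii I)\big)=\det(I+A^2)^{1/2}\sin(\Theta-\vartheta(A)).
\]
Let $0<\Theta\le\pi$. Then $f_d>0$, with $d=n$ for $\Theta<\pi$ and $d=n-1$ for $\Theta=\pi$. The largest zero is $\cot(\Theta/n)$, and $\Gamma=\{\vartheta<\Theta\}$. On $\partial\Gamma$ we have $Dh(A)[\chi\chi^*]=\det(I+A^2)^{1/2}\chi^*(I+A^2)^{-1}\chi$. So $f$ is regular.

\section{Rank Two Curvature and the Unit Ball}\label{secball}

In this section and the next, $r=2$. Let $\B\subset\R^3$ be the open unit ball, $\Sp$ its boundary, and $N=(0,0,1)$. We write $\av{\cdot}$ for the mean over $\Sp$ and $\partial_\rho$ for the radial derivative. Let $\s_0=\Id$ and
\[
\s_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \s_2=\begin{pmatrix}0&-\ii\\ \ii&0\end{pmatrix},\qquad \s_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Write $\Omega=\sum_{\mu=0}^3\beta_\mu\s_\mu$ and $\xi=\sum_{\mu=0}^3\xi_\mu\s_\mu$, with real $(1,1)$-forms $\beta_\mu$ and $(1,0)$-forms $\xi_\mu$. For $u\in\R^3$ put
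\[
\Omega(u)=\beta_0+\sum_{j=1}^3u_j\beta_j,\qquad \xi(u)=\xi_0+\sum_{j=1}^3u_j\xi_j.
\]
For a unit vector $v$ we have $v^*\Omega v=\Omega(u)$ with $u_j=v^*\s_jv$, and these points $u$ fill $\Sp$. So condition $K$ says that $\Omega(\overline\B)\subset\overline\Gamma$. Unitary changes of frame act on $u$ by rotations, and every rotation arises in this way. Thus $\Omega$ is split exactly when $u\mapsto\Omega(u)$ is constant along two independent directions.

Let $W$ be the linear map from real polynomials on $\R^3$ to Hermitian $2\times2$ matrices which sends $u_{j_1}\cdots u_{j_k}$ to the average of $\s_{j_1}\cdots\s_{j_k}$ over all orderings of the factors. This is the Weyl calculus \cite{And} of the Pauli matrices, and formula (a) below is classical. For an affine function $\ell$, the eigenvalues of $W[\ell]$ are the maximum and the minimum of $\ell$ on $\Sp$.

\begin{lem}\label{weyl}
\begin{enumerate}
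\item[(a)] $W[p]=\sum_{\mu=0}^3w_\mu\s_\mu$, where $w_0=\av{p+\partial_\rho p}$ and $w_j=\av{\partial_jp}$ for $j=1,2,3$.
\item[(b)] $\Tr W[\ell p]=\Tr(W[\ell]W[p])$ for affine $\ell$.
\item[(c)] $P(\Omega)=W[h(\Omega(u))]$ and $\mathcal B(\xi)=\Tr W\big[Dh(\Omega(u))[\xi(u)\xi(u)^*]\big]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The polynomials $(e\cdot u)^k$ with $|e|=1$ span all polynomials. The matrix $W[(e\cdot u)^k]$ is $\Id$ for even $k$ and $\sum e_j\s_j$ for odd $k$. The formula gives the same values, because $e\cdot u$ is uniformly distributed in $[-1,1]$.

(b) This follows from cyclicity of the trace.

(c) Forms of degree two commute, so $\Omega^k=W[\Omega(u)^k]$. With $u_0=1$, cyclicity also gives
\[
\sum_{j=0}^{k-1}\Tr(\s_\mu\Omega^j\s_\nu\Omega^{k-1-j})=k\Tr W[u_\mu u_\nu\Omega(u)^{k-1}].
\]
Multiply by $f_k\ii\,\xi_\mu\wedge\bar\xi_\nu\wedge\omega^{n-k}$ and sum over $\mu,\nu,k$.
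\end{proof}

\begin{defn}
A real polynomial $p$ on $\R^3$ is \emph{admissible} if there is an open convex set $C\supset\B$ such that $p>0$ on $C$, $p=0$ on $\partial C$, and $p$ has only real zeros on every line meeting $C$.
\end{defn}

Suppose $F$ is stable and positive on $\Gamma_F$, and $Z$ is an affine map with $Z(\B)\subset\Gamma_F$. By lemma \ref{stable}, $F\circ Z$ is admissible, with $C=Z^{-1}(\Gamma_F)$. The next lemma is a form of the Dikin ellipsoid property of hyperbolic barriers \cite{Gul}.

\begin{lem}\label{logconcave}
Let $p$ be admissible and let $\ell$ be affine and positive on $C$. Then $\log(p/\ell)$ is concave on $C$, and in particular so is $\log p$. If $\log p$ is affine on a segment in $C$, then $p$ is constant on the line through it.
\end{lem}

\begin{proof}
For $u\in C$ and $e\in\R^3$, write $p(u+te)=p(u)\prod_i(1+\lambda_it)$ with real $\lambda_i$, and $\ell(u+te)=\ell(u)(1+\mu t)$. At $t=0$,
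\[
(\log p)''=-\sum\lambda_i^2,\qquad (\log(p/\ell))''=\mu^2-\sum\lambda_i^2.
\]
If $\mu\ne0$, then $u-e/\mu\notin C$. So the line meets $\partial C$ at some $|t|\le1/|\mu|$, and some $|\lambda_i|\ge|\mu|$. This proves concavity. The last assertion follows from the first formula.
\end{proof}

For a function $g$ which is smooth near $\overline\B$, and for $\varphi,\psi\in C^\infty(\Sp)$, put
\[
Q(\varphi,\psi)=\av{(2g+\partial_\rho g)\varphi\psi-g\,\nabla_\Sp\varphi\cdot\nabla_\Sp\psi}.
\]
We use the following infinitesimal Brunn-Minkowski inequality. It is due to Colesanti \cite{Col} for constant $g$ and to Kolesnikov and Milman \cite{KM} in general.

\begin{lem}\label{BM}
If $g$ is positive and log-concave on $\B$, then
\[
Q(\varphi,\varphi)\le\frac{4\pi\,\av{g\varphi}^2}{\int_\B g}\qquad\text{for all }\varphi\in C^\infty(\Sp).
\]
\end{lem}

\begin{proof}
If $g>0$ on $\overline\B$, this is \cite[Theorem 1.1]{KM} for the Euclidean ball with infinite generalised dimension. In general, apply that case to $g(\lambda u)$ and let $\lambda\uparrow1$.
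\end{proof}

Integrating by parts on $\Sp$ and using $\Delta_\Sp u_j=-2u_j$, we find
\begin{equation}\label{Q1}
Q(1,\psi)=\av{(2g+\partial_\rho g)\psi},\qquad Q(u_j,\psi)=\av{\psi\,\partial_jg}.
\end{equation}
Since $\sum u_j^2=1$ and $\sum|\nabla_\Sp u_j|^2=2$ on $\Sp$, we also have
\begin{equation}\label{Q2}
Q(1,1)-\sum_{j=1}^3Q(u_j,u_j)=2\av g.
\end{equation}
We can now prove the key statement.

\begin{prop}\label{key}
Let $p$ be admissible and $p(N)=0$. Then $W[p]$ is not positive definite. If moreover $W[p]\ge0$ and $\partial_\rho p(N)\ne0$, then $p$ depends only on $u_3$.
\end{prop}

\begin{proof}
If $p=0$ on all of $\Sp$, then $\partial_\rho p\le0$ there. So $w_0\le0$, with strict inequality if $\partial_\rho p(N)\ne0$, and both assertions hold. From now on we assume that $p>0$ on a dense open subset of $\Sp$.

\emph{Step 1: the weight.} The point $N$ lies in $\partial C$. A supporting plane of $C$ at $N$ also supports $\B$, so it is $\{u_3=1\}$. For $0\le\epsilon\le1$ put
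\[
\ell_\epsilon=1+\epsilon-u_3,\qquad g_\epsilon=p/\ell_\epsilon.
\]
By lemma \ref{logconcave}, $g_\epsilon$ is log-concave on $\B$. The function $\log g_0$ lies below its tangent plane at the origin, so $g_0$ is bounded on $\B$. Hence for $\epsilon>0$ we have
\begin{equation}\label{bounds}
0\le g_\epsilon\le M,\qquad |\nabla g_\epsilon|\le M/\ell_\epsilon\qquad\text{on }\overline\B,
\end{equation}
with $M$ independent of $\epsilon$. We now take $\epsilon>0$, write $\ell=\ell_\epsilon$ and $g=g_\epsilon$, and form $Q$ with this weight.

\emph{Step 2: $Q$ on affine functions.} From $p=\ell g$ we get, on $\Sp$,
\[
p+\partial_\rho p=\ell(2g+\partial_\rho g)-(1+\epsilon)g,\qquad \partial_jp=\ell\,\partial_jg-\delta_{j3}\,g.
\]
By \eqref{Q1} and lemma \ref{weyl}(a),
\[
Q(\ell,1)=w_0+(1+\epsilon)\av g,\qquad Q(\ell,u_j)=w_j+\delta_{j3}\av g.
\]
Hence $Q(\ell,\ell)=w_0-w_3+O(\epsilon)$. By \eqref{Q2},
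\begin{align*}
Q(u_1,u_1)+Q(u_2,u_2)&=Q(1-u_3,1+u_3)-2\av g\\
&=w_0+w_3+\epsilon\av g-\epsilon\,Q(1,1+u_3).
\end{align*}
The last two terms tend to zero with $\epsilon$, by \eqref{Q1}, \eqref{bounds} and $\av{1/\ell}=\frac12\log(1+2/\epsilon)$.

\emph{Step 3: the test functions.} For $j=1,2$ put $c_j^\epsilon=\av{gu_j}/\av p$ and $\varphi_j=u_j-c_j^\epsilon\ell$. Then $\av{g\varphi_j}=0$, so $Q(\varphi_j,\varphi_j)\le0$ by lemma \ref{BM}. As $\epsilon\to0$, dominated convergence shows that $c_j^\epsilon$ has a limit $c_j$. By step 2,
\begin{equation}\label{limit}
\sum_{j=1}^2Q(\varphi_j,\varphi_j)\longrightarrow (w_0+w_3)-2(c_1w_1+c_2w_2)+(c_1^2+c_2^2)(w_0-w_3).
\end{equation}
The right hand side is $v^*W[p]v$ for $v=(1,-c_1-\ii c_2)^T$. So $v^*W[p]v\le0$, which proves the first assertion.

\emph{Step 4: the case of equality.} Suppose $W[p]\ge0$. Then \eqref{limit} forces $Q(\varphi_j,\varphi_j)\to0$ for $j=1,2$. By lemma \ref{BM} the bilinear form
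\[
R(\varphi,\psi)=\frac{4\pi\av{g\varphi}\av{g\psi}}{\int_\B g}-Q(\varphi,\psi)
\]
is positive semidefinite, and $R(\varphi_j,\cdot)=-Q(\varphi_j,\cdot)$. If $\psi$ vanishes near $N$, then $R(\psi,\psi)$ stays bounded as $\epsilon\to0$. The Cauchy-Schwarz inequality therefore gives $Q(\varphi_j,\psi)\to0$. By \eqref{Q1} this means that
\[
\partial_jg_0=c_j\big(2g_0+(u-N)\cdot\nabla g_0\big)\qquad\text{on }\Sp\setminus\{N\}.
\]
Multiplying by $1-u_3$, we obtain
\begin{equation}\label{equality}
\partial_jp=c_j\big(p+(u-N)\cdot\nabla p\big)\qquad\text{on }\Sp,\quad j=1,2.
\end{equation}

Suppose $c_j\ne0$. Let $e_j$ be the $j$-th basis vector and $b=N+e_j/c_j$, so that $|b|>1$. Then \eqref{equality} reads $p+(u-b)\cdot\nabla p=0$ on $\Sp$. Choose a ray $b+te$, $t>0$, which cuts $\B$ in a chord with $p>0$ at both ends. The function $\log t+\log p(b+te)$ is strictly concave on this chord, yet its derivative vanishes at both ends. This is impossible.

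So $c_1=c_2=0$, and $\partial_1p=\partial_2p=0$ on $\Sp$. On a generic chord parallel to $e_1$ or $e_2$, the concave function $\log p$ has zero derivative at both ends, so it is constant. Hence $\partial_1p=\partial_2p=0$ identically.
\end{proof}

\section{Ellipticity Preservation in Rank Two}\label{secranktwo}

We use the following assumption on $\Omega$:
\begin{equation}\label{plus}
P(\Omega)>0,\qquad\text{or}\qquad f\text{ is regular and }P(\Omega)\ge0.
\end{equation}
We write $p(u)=h(\Omega(u))$, so that $P(\Omega)=W[p]$. Note that if $\Omega(0)\in\Gamma$ and $p$ is constant on the $u_1$-axis and on the $u_2$-axis, then $\beta_1=\beta_2=0$ by lemma \ref{gamma}(a), so $\Omega$ is split.

\begin{lem}\label{barrier}
Suppose $\Omega$ satisfies condition $K$ and \eqref{plus}. Then either $\Omega(\overline\B)\subset\Gamma$, or $\Omega$ is split and $P(\Omega)$ is not positive definite.
\end{lem}

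\begin{proof}
Suppose $\Omega(\overline\B)\not\subset\Gamma$. By convexity, after a rotation we may assume $\Omega(N)\in\partial\Gamma$.

If $\Omega(0)\in\partial\Gamma$, then convexity gives $\Omega(\overline\B)\subset\partial\Gamma$. So $P(\Omega)=0$, and $f$ is regular by \eqref{plus}. By lemma \ref{gamma}(c), $\Omega(u)$ is constant, and $\Omega$ is split.

Otherwise $\Omega(\B)\subset\Gamma$, and $p$ is admissible. By proposition \ref{key}, $P(\Omega)$ is not positive definite, so $f$ is regular. Then $Dh(\Omega(N))$ is a nonzero supporting functional of the open convex set $\Gamma$ at $\Omega(N)$. It follows that
\[
\partial_\rho p(N)=-Dh(\Omega(N))[\Omega(0)-\Omega(N)]<0.
\]
By proposition \ref{key} again, $p$ depends only on $u_3$. So $\Omega$ is split.
\end{proof}

\begin{prop}\label{subsolution}
If $\Omega$ satisfies condition $K$ and \eqref{plus}, then $\Omega$ is a subsolution.
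\end{prop}

\begin{proof}
First let $\Omega=\diag(A_1,A_2)$ be split. The segment $[A_1,A_2]$ lies in $\overline\Gamma$, and it lies in $\Gamma$ if $P(\Omega)>0$. Under either alternative of \eqref{plus}, $Dh[\chi\chi^*]>0$ along it for all $\chi\ne0$. The result follows from \eqref{split}.

Now assume that $\Omega$ is not split, so that $\Omega(\overline\B)\subset\Gamma$ by lemma \ref{barrier}. Fix $\xi\ne0$ and put
\[
q(u)=Dh(\Omega(u))[\xi(u)\xi(u)^*],\qquad \phi=q/p.
\]
By lemmas \ref{gamma}(b) and \ref{border}, the smooth function $\phi$ on $\overline\B$ is convex, nonnegative and not identically zero. We must show that $\mathcal B(\xi)=\Tr W[q]$ is positive.

\medskip\noindent\emph{Claim. Let $\delta\in\{0,1\}$ and let $\ell$ be affine with $W[\ell p-\delta q]\ge0$. Then on $\overline\B$ the function $\ell-\delta\phi$ is either positive or constant.}\medskip

Suppose that it is nonconstant with minimum $-t\le0$. The concave function $m=\ell+t-\delta\phi$ is then positive on $\B$ and vanishes at a point of $\Sp$, which we may take to be $N$. Concavity gives $\partial_\rho m(N)<0$. By lemma \ref{border}, the polynomial
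\[
\tilde p=pm=\tilde h\begin{pmatrix}\Omega(u)&\delta\,\xi(u)\\ \delta\,\xi(u)^*&\ell(u)+t\end{pmatrix}
\]
is admissible. It satisfies $\tilde p(N)=0$, $\partial_\rho\tilde p(N)<0$ and
\[
W[\tilde p]=W[\ell p-\delta q]+tP(\Omega)\ge0.
\]
By proposition \ref{key}, $\tilde p$ depends only on $u_3$. On the diameters along the first two axes, the concave functions $\log p$ and $\log m$ therefore have constant sum, so both are affine. By lemma \ref{logconcave}, $p$ is constant on these axes, and $\Omega$ is split. This contradiction proves the claim.

\medskip\emph{Case 1: $\phi$ is affine.} Then $q=\phi p$ on $\R^3$. Suppose $f$ is regular. On the boundary of $C=\{u:\Omega(u)\in\Gamma\}$ we have $q=0$, and hence $\xi(u)=0$. As $\xi(u)$ is a nonzero affine map, $\partial C$ lies in a plane, so $C$ contains a half-space. By lemma \ref{gamma}(a), $\Omega$ is then split, which we have excluded. So $f$ is not regular, and $P(\Omega)>0$. Since $W[\phi]$ is positive semidefinite and nonzero, lemma \ref{weyl}(b) gives $\mathcal B(\xi)=\Tr(W[\phi]P(\Omega))>0$.

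\medskip\emph{Case 2: $\phi$ is not affine.} Consider $L(\ell)=W[\ell p]$, a linear map from affine functions to Hermitian matrices. Both spaces have dimension four. The claim with $\delta=0$, applied to $\pm\ell$, shows that the kernel of $L$ consists of constants. Also $L(1)=P(\Omega)$.

If $P(\Omega)\ne0$, then $L$ is invertible, and we choose $\ell$ with $L(\ell)=W[q]$. The claim gives $\ell>\phi\ge0$ on $\overline\B$, so $W[\ell]>0$. Hence
\[
\mathcal B(\xi)=\Tr W[\ell p]=\Tr(W[\ell]P(\Omega))>0.
\]

If $P(\Omega)=0$, then $L$ has rank three, and by lemma \ref{weyl}(b) its image is the space of traceless Hermitian matrices. Suppose $\mathcal B(\xi)\le0$, and choose $\ell$ with $L(\ell)=W[q]-\frac12\mathcal B(\xi)\Id$. Then $W[(\ell-t)p-q]\ge0$ for every real $t$. The claim gives $\ell-t>\phi$ for every $t$, which is absurd.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmmain}]
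By proposition \ref{subsolution} it is enough to show that condition $K$ persists. The set of $t$ for which it holds is closed, and we show that this set is open.

If $P(\Omega_t)>0$ for all $t$, then lemma \ref{barrier} shows that condition $K$ is equivalent to the open condition $\Omega_t(\overline\B)\subset\Gamma$. This proves the theorem under the first assumption.

Under the second assumption, by the same lemma it remains to prove openness at a split $\Omega=\diag(A_1,A_2)$ satisfying condition $K$. Fix $\chi\ne0$ and put $\theta=\ii\chi\wedge\bar\chi$. By \eqref{split} and regularity, $S_\chi$ is invertible and $\Psi=S_\chi^{-1}(\Id)$ is a positive diagonal matrix. The diagonal entries of $\Omega+\theta\Psi$ lie in $\overline\Gamma$, and $h$ takes the values $h(A_l)+1>0$ on them. So they lie in $\Gamma$, and $(\Omega+\theta\Psi)(\overline\B)\subset\Gamma$.

Let $\Omega'$ be close to $\Omega$, with $P(\Omega')\ge0$. Its symbol $S'_\chi$ is invertible, and the Hermitian matrix $\Psi'=(S'_\chi)^{-1}(\Id)$ is close to $\Psi$. So $\Omega'+\theta\Psi'$ satisfies condition $K$. By \eqref{symbol},
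\[
P(\Omega'+s\theta\Psi')=P(\Omega')+s\,\Id>0\qquad\text{for }0<s\le1.
\]
By the case already proved, $\Omega'+s\theta\Psi'$ satisfies condition $K$ for all these $s$. Letting $s\to0$ shows that $\Omega'$ does too.
\end{proof}

\section{Ellipticity Preservation in Degree Two}\label{secdegtwo}

In degree two, ellipticity is preserved in every rank. This is due to Pingali \cite{Pin} for $n=2$ and to Chen and Ghosh \cite{CG} in general. We include a short form of their argument.

\begin{lem}\label{degtwo}
If $d=2$, the equation of theorem \ref{thmclass} preserves ellipticity.
\end{lem}

\begin{proof}
Translate $\Omega$ by a multiple of $\omega\,\Id$ to complete the square. The equation becomes $\Omega^2\wedge\omega^{n-2}=b\,\omega^n\Id$ with $b\geq0$, and $b>0$ because $x^2$ is not regular. In any unitary coordinates write $\Omega=\ii\sum\Omega_{jk}\,dz^j\wedge d\bar z^k$ and $T=\sum_{j<n}\Omega_{jj}$. The equation gives
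\[
(T+\Omega_{nn})^2-\sum_{j,k}\Omega_{jk}^*\Omega_{jk}>0.
\]
If $Tv=0$ with $v\ne0$, then $|\Omega_{nn}v|^2>\sum_{j,k}|\Omega_{jk}v|^2$, which is false. So $T$ stays positive definite along any path of solutions from the trivial one. The symbol in the direction $dz^n$ is a positive multiple of $\Psi\mapsto T\Psi+\Psi T$, and it is therefore invertible.
\end{proof}

\section{Counter Example in Rank at Least Three}\label{secrankthree}

We use the matrix ansatz of \cite{CG}. A reduction to a cubic normal form lets one explicit path serve for all the equations.

\begin{prop}\label{rankthree}
If $d\ge3$ and $r\ge3$, the equation of theorem \ref{thmclass} does not preserve ellipticity.
\end{prop}

\begin{proof}
By taking a direct sum with a trivial solution, we may assume $r=3$.

\emph{Reduction to dimension three.} Write $\omega=\omega'+\omega''$, where $\omega'$ involves the first three coordinates and $\omega''$ the others. Take $\Omega=\Omega'+x_0\,\omega''\Id$, with $\Omega'$ a form in the first three coordinates. Then $P(\Omega)$ is the three-dimensional operator in $\Omega'$ associated with the polynomial
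\[
F(x)=h(\diag(x,x,x,x_0,\dots,x_0)).
\]
The two operators have the same symbol in the direction $dz^3$.

Since $h$ is symmetric and multi-affine in the eigenvalues, $F^{(k)}(x_0)$ is a positive multiple of $f^{(k)}(x_0)$ for $k=1,2,3$. Lemma \ref{gamma}(b), or regularity if $\tau=0$, gives $f'(x_0)>0$. By Rolle's theorem the zeros of $f'$ are real and at most $x_0$, so they are less than $x_0$. Hence $f''(x_0)>0$ and $f'''(x_0)>0$. The line defining $F$ meets $\Gamma$, so $F$ and $F'$ have only real zeros.

We now complete the cube, rescale $\Omega'$ so that the trivial solution becomes $\omega'\Id$, and drop the primes. The equation becomes
\begin{equation}\label{cubic}
\Omega^3-3\kappa\,\Omega\wedge\omega^2=(1-3\kappa)\,\omega^3\,\Id,\qquad 0\le\kappa<1.
\end{equation}
Here $\kappa\ge0$ because $F'$ has real zeros, and $\kappa<1$ because $F'(x_0)>0$.

\emph{The ansatz.} Write $\Omega=\ii\sum\Omega_{jk}\,dz^j\wedge d\bar z^k$ with $\Omega_{kj}=\Omega_{jk}^*$. For real $x,y,z,a,b$ take
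\begin{gather*}
\Omega_{11}=\Omega_{22}=\diag(x,x,1),\qquad\Omega_{33}=\diag(y,y,z),\\
\Omega_{12}=aE_{12},\qquad\Omega_{13}=bE_{13},\qquad\Omega_{23}=bE_{23}.
\end{gather*}
Let $\{\cdot,\cdot,\cdot\}$ denote the sum of the six ordered products. Relative to the volume form $\omega^3/6$, we have $\Omega\wedge\omega^2=2\sum_j\Omega_{jj}$ and
\begin{align*}
\Omega^3&=\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\{\Omega_{1\pi(1)},\Omega_{2\pi(2)},\Omega_{3\pi(3)}\}\\
&=\big(6x^2y-3a^2y-b^2(2x+1)\big)(E_{11}+E_{22})+\big(6z-2b^2(x+2)\big)E_{33}+2ab^2\,\Id.
\end{align*}
So \eqref{cubic} is equivalent to the two equations
\begin{align}
3(2x^2-2\kappa-a^2)\,y&=6(1-3\kappa+2\kappa x)-b^2(2a-2x-1),\label{eqy}\\
3(1-\kappa)\,z&=3(1-\kappa)+b^2(x+2-a).\label{eqz}
\end{align}

\emph{The path.} We always define $z$ by \eqref{eqz}. We start at the trivial solution $x=y=z=1$, $a=b=0$, and proceed in four stages.
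\begin{enumerate}
\item Increase $x$ from $1$ to $3$, and keep $x=3$ from then on.
\item Increase $a$ from $0$ to $4$.
\item Increase $b$ from $0$ to $\sqrt{6(1+3\kappa)}$.
\item Increase $a$ from $4$ to $\sqrt{18-2\kappa}$, keeping $y=0$ and $b^2=6(1+3\kappa)/(2a-7)$.
\end{enumerate}
In the first three stages $2x^2-2\kappa-a^2\ge2-2\kappa>0$, and we define $y$ by \eqref{eqy}. At the end of the third stage $y=0$. In the fourth stage both sides of \eqref{eqy} vanish. So this is a continuous path of solutions.

At its endpoint the coefficient of $y$ in \eqref{eqy} is zero. Changing $y$ therefore does not change $P(\Omega)$. By \eqref{symbol}, the symbol in the direction $dz^3$ annihilates $\diag(1,1,0)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmclass}]
The trivial solution satisfies condition $K$, so theorem \ref{thmmain} gives the case $r=2$. The case $r=1$ follows by applying it to $\Omega\oplus\Omega$. Lemma \ref{degtwo} and proposition \ref{rankthree} cover the remaining cases.
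\end{proof}

\begin{proof}[Proof of theorems \ref{thmvbma} and \ref{thmsigmaj}]
The classifications follow from theorem \ref{thmclass} and the list at the end of section \ref{secprelim}. For $f=x^n$, condition $K$ is Griffiths semipositivity, and $\Omega(\overline\B)\subset\Gamma$ is Griffiths positivity. So the second assertion of theorem \ref{thmvbma}, which is trivial for $n=1$, follows from lemma \ref{barrier} and proposition \ref{subsolution}.
\end{proof}

\section{Counter Example for the Subcritical dHYM Equation}\label{secdhym}

For subcritical phases ellipticity is already lost on split solutions of rank two. Formula \eqref{split} is an algebraic identity, so it holds for these phases too.

\begin{prop}\label{subcritical}
If $n\ge3$, $r\ge2$ and $\pi<\Theta<(n-1)\pi$, the dHYM equation does not preserve ellipticity.
\end{prop}

\begin{proof}
We may assume $r=2$. The diagonal matrices $A$ with $\vartheta(A)=\Theta$ solve the line bundle equation. In the coordinates $\arccot\lambda_j$ they form a convex set, and this set contains $\cot(\Theta/n)I$. So for any two such matrices $A_1$ and $A_2$, the solution $\diag(A_1,A_2)$ is joined to the trivial one by a path of solutions.

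Since $\pi<\Theta<(n-1)\pi$, we can choose $\lambda_4,\dots,\lambda_n$ such that $\Theta'=\Theta-\sum_{j\ge4}\arccot\lambda_j$ lies in $(\pi,2\pi)$. Put $\gamma=\cot\Theta'$, so that $\arccot\gamma=\Theta'-\pi$. For $R>0$ let
\begin{align*}
A_1&=\diag(\gamma+R,\ \gamma,\ -\gamma-R,\ \lambda_4,\dots,\lambda_n),\\
A_2&=\diag(\gamma,\ \gamma+R,\ -\gamma-R,\ \lambda_4,\dots,\lambda_n).
\end{align*}
As $\arccot x+\arccot(-x)=\pi$, we have $\vartheta(A_1)=\vartheta(A_2)=\Theta$. With $M=\prod_{j\ge4}(1+\lambda_j^2)^{1/2}$,
\[
\frac{\partial h}{\partial\lambda_3}=M\,\mathrm{Im}\big(e^{\ii\Theta'}(\lambda_1-\ii)(\lambda_2-\ii)\big)=M\sin\Theta'\,\big((\lambda_1-\gamma)(\lambda_2-\gamma)-1-\gamma^2\big).
\]
At the point $tA_1+(1-t)A_2$ we have $(\lambda_1-\gamma)(\lambda_2-\gamma)=t(1-t)R^2$. So \eqref{split} gives
\[
S_{dz^3}(E_{12})=M\sin\Theta'\,\Big(\frac{R^2}6-1-\gamma^2\Big)E_{12}.
\]
This vanishes for $R^2=6(1+\gamma^2)$.
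\end{proof}

\begin{proof}[Proof of theorem \ref{thmdhym}]
If $\Theta>\pi$, then $\Theta\le n\pi/2<(n-1)\pi$, and proposition \ref{subcritical} applies. If $\Theta\le\pi$, then theorem \ref{thmclass} applies. Since $n\ge3$, the degree $d$ equals two exactly when $(n,\Theta)=(3,\pi)$.
\end{proof}

\section{Counter Example for MA-Semipositive Solutions}\label{secsemi}

We end by showing that Griffiths semipositivity in theorem \ref{thmvbma} cannot be replaced by MA-semipositivity, that is, by $\mathcal B\ge0$. So the pointwise form of the conjecture in \cite{BP} fails in rank two. By theorem \ref{thmmain}, such a failure can only occur outside the component of the trivial solution.

\begin{prop}
For $r=2$ and $n=6$ there is a solution of the vbMA equation at a point which is MA-semipositive but not MA-positive.
\end{prop}

\begin{proof}
Here $h=\det$. Let $k_1=k_2=\sqrt3$ and $k_3=\sqrt3/2$. Define $\Omega$ by taking $\Omega(u)$ to be the block diagonal $6\times6$ matrix with the three blocks $I_2+k_j\sum_iu_i\s_i$. With $\rho=|u|$ we have
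\[
p=(1-3\rho^2)^2\big(1-\tfrac34\rho^2\big).
\]
By lemma \ref{weyl}, $P(\Omega)=(\rho p)'(1)\,\Id=\Id$.

Let $G_j=p/(1-k_j^2\rho^2)$. Write the $j$-th block of $\xi(u)$ as $b_{j0}+\sum_iu_ib_{ji}$, with $b_{j\mu}\in\C^2$. The adjugate of $\Omega(u)$ has blocks $G_j(I_2-k_j\sum_iu_i\s_i)$. Hence the mean of $Dh(\Omega(u))[\xi(u)\xi(u)^*]$ over the sphere of radius $\rho$ is
\[
\sum_{j=1}^3\Big(p\,|b_{j0}|^2+\frac{\rho^2G_j}3\sum_{i=1}^3|b_{ji}-k_j\s_ib_{j0}|^2\Big).
\]
By lemma \ref{weyl}, $\mathcal B(\xi)$ is obtained by multiplying this by $2\rho$ and differentiating at $\rho=1$. The numbers $(\rho^3G_j)'(1)$ are $0$, $0$ and $36$. So
\[
\mathcal B(\xi)=2\sum_{j=1}^3|b_{j0}|^2+24\sum_{i=1}^3|b_{3i}-k_3\s_ib_{30}|^2.
\]
This is nonnegative, and it vanishes for $\xi=dz^1\s_1$.
\end{proof}

\end{document}
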